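\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\wM}{\widetilde M}

\title{A polynomial isoperimetric inequality\\ for surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the braid groups and the pure braid groups of a compact orientable surface have polynomially bounded Dehn functions. The bound has degree four, whatever the genus and the number of strings.
\end{abstract}

\section{Introduction}

Throughout this paper $M$ denotes a compact, connected, orientable surface, with or without boundary, and $\cP=(P_1,\ldots,P_n)$ is a tuple of distinct interior points. We write $F_nM$ for the space of ordered configurations of $n$ points in $M$. The \emph{pure braid group} $PB_n(M)$ is $\pi_1(F_nM,\cP)$, and the \emph{braid group} $B_n(M)$ is the fundamental group of the space of unordered configurations. Both are finitely presented, and the first has index $n!$ in the second. See \cite{GJ} for a survey.

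Given a finite presentation of a group and a word $w$ representing the identity, the \emph{area} of $w$ is the least number of relators one has to apply to reduce $w$ to the empty word. The \emph{Dehn function} assigns to $\ell$ the largest area of such a word of length at most $\ell$. Its growth type depends neither on the presentation nor on the passage to a subgroup of finite index \cite{Br1}. So we may work with $PB_n(M)$.

There are two classical exact sequences from which one could try to estimate it. The first is due to Fadell and Neuwirth \cite{FN}. If $M$ is not the sphere, it reads
\begin{equation}\label{fn}
1\longrightarrow \pi_1(M\setminus\{P_2,\ldots,P_n\})\longrightarrow PB_n(M)\longrightarrow PB_{n-1}(M)\longrightarrow 1 .
\end{equation}
Gonz\'alez-Meneses \cite{GM} used it to obtain short presentations for closed surfaces, and to solve the word problem by combing. But combing can lengthen a word exponentially. For surfaces with boundary the combed word can be computed in compressed form in polynomial time \cite{GMS}, which does not bound the number of relators used.

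The second sequence is due to Birman \cite{Bi}. Let $\Mod(M)$ be the group of isotopy classes of orientation-preserving homeomorphisms which preserve each boundary component (not necessarily pointwise). Define $\Mod(M,\cP)$ likewise, with homeomorphisms and isotopies fixing each $P_i$. If $\chi(M)<0$, we have
\begin{equation}\label{bir}
1\longrightarrow PB_n(M)\longrightarrow \Mod(M,\cP)\longrightarrow \Mod(M)\longrightarrow 1 .
\end{equation}
Mosher \cite{Mo} proved that mapping class groups are automatic, so their Dehn functions are at most quadratic. This covers the braid groups of the sphere, the disc, the annulus and the pair of pants, which are mapping class groups up to finite index and finite kernels. In general the bound does not pass to the kernel of \eqref{bir}. Indeed, surface braid groups are at least exponentially distorted in mapping class groups \cite{BFP}, and mapping class groups contain finitely presented subgroups with exponential Dehn function \cite{Br2}. To our knowledge, no subexponential bound was known for general $M$ and $n$.

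The purpose of this paper is to show that the Dehn function is always polynomially bounded. Part of our argument resembles the way relations are found in \cite{GM}. There the surface is cut along the strings of some braids and glued again into a new polygon, in which a complicated relation becomes evident, and relations are then carried across an exact sequence. Here, a relation which is evident in a polygon of diameter $\lambda$ has area $O(\lambda^2)$. A trivial braid word of length $\ell$ splits, through \eqref{bir}, into $O(\ell^2)$ relations, each evident in its own polygon. The essential point is that these polygons have diameter $O(\ell)$, although the distance from the kernel would only suggest an exponential bound.

The general strategy of pushing a filling into a kernel is that of Gersten and Short \cite{GS}. The filling we push comes from Mosher's combing, which builds on Hatcher's flow \cite{Ha}. Lemma~\ref{cross} is a form of the familiar fact that this flow produces arcs made of pieces of the initial and final ones (compare \cite{HPW}). Geodesic representatives of curves are used to locate a marked point in \cite{KLS}.

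We state our results in Section~\ref{statements}, and set up the method of proof in Section~\ref{method}. Its three steps occupy Sections~\ref{cut}, \ref{transfer} and \ref{comb}.

\section{Statements}\label{statements}

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a compact, connected, orientable surface, and let $n\geq 1$. For every finite presentation of $B_n(M)$ or of $PB_n(M)$ there is a constant $C$ such that every word of length $\ell$ representing the trivial braid has area at most $C\ell^4$.
\end{theorem}

This applies in particular to the presentations of \cite{GM} for closed orientable surfaces.

We will deduce it from a finer estimate. Suppose that $\chi(M)<0$, and fix a hyperbolic metric on $M$ with geodesic boundary. The universal cover $\wM$ is then a convex subset of the hyperbolic plane. By \eqref{bir}, a pure braid is represented by homeomorphisms of $M$ which fix $\cP$ and are isotopic to the identity in $M$. Each of them has a unique lift $\tilde f$ commuting with the deck transformations. The \emph{displacement} of the braid is the infimum of $\sup_x d(x,\tilde f(x))$ over all representatives. It is finite and subadditive.

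For a nonempty word $w$ in the generators of $PB_n(M)$, let $R(w)$ be one plus the largest displacement of a prefix of $w$. By subadditivity, $R(w)$ is at most a constant times the length $|w|$.

\begin{theorem}\label{fine}
Suppose that $\chi(M)<0$. For every finite presentation of $PB_n(M)$ there is a constant $C$ such that every nonempty word $w$ representing the trivial braid satisfies
$$
\Area(w)\leq C\,|w|^2\,R(w)^2 .
$$
\end{theorem}

If $\chi(M)<0$ and $n\geq2$, two points running along parallel essential curves generate a copy of $\mathbb Z^2$. So the group is not hyperbolic, and its Dehn function is at least quadratic \cite{Bo}. We do not determine the exact growth, which thus lies between $\ell^2$ and $\ell^4$. Nor do we treat non-orientable surfaces.

\section{A method for bounding areas}\label{method}

From now on, until the last paragraph of Section~\ref{comb}, we assume that $\chi(M)<0$ and we write $G=PB_n(M)$. All constants may depend on $M$, on its metric and on $n$. A change of finite presentation only affects the constant in Theorem~\ref{fine}, so we begin by choosing a convenient one.

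A \emph{move} is a path in $F_nM$ in which one point runs along a geodesic segment while the others stay fixed. The segment may be reduced to a point, and need not be embedded. The move is \emph{short} if the segment has length at most $3$. A \emph{broken path} is a finite concatenation of moves. Every path in $F_nM$ is homotopic, relative to its ends, to a broken path.

Every configuration $x$ can be reached from $\cP$ by a bounded number of short moves: pass through a configuration disjoint from both, moving the points one at a time along slightly perturbed shortest paths. Fix such a broken path $\omega_x$ for each $x$, with $\omega_{\cP}$ constant. To a short move $c$ from $x$ to $y$ we associate the braid $[c]=\omega_x\,c\,\omega_y^{-1}\in G$.

\begin{lemma}\label{finite}
The set $\cX$ of braids $[c]$, where $c$ is a short move, is finite.
\end{lemma}

\begin{proof}
It suffices to show that, for each $k$, the loops at $\cP$ made of $k$ short moves represent finitely many braids. Fix which point moves at each step, and lift the strings to $\wM$, starting at fixed lifts of the $P_i$. The loop is then determined by the endpoints of the $k$ lifted segments, all of which lie in a fixed ball.

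The conditions on these endpoints are that they lie in $\wM$, that the segments have length at most $3$, that the moving point avoids all lifts of the other points, and that the strings close up. They involve only finitely many deck transformations and boundary lines, so they define a semialgebraic set in the hyperboloid model. Such a set has finitely many path components \cite[Chapter~2]{BCR}, and the braid is constant on each of them.
\end{proof}

Given a broken path $c$, divide each move of length $t$ into $\max(1,\lceil t\rceil)$ equal parts $c_j$, and let $W(c)$ be the word over $\cX$ whose successive letters are the $[c_j]$. If $c$ is a loop at $\cP$, then $W(c)$ represents $c$. Hence $\cX$ generates $G$. We fix a finite presentation on $\cX$ which contains all the relations of length at most $4$.

Consider the following \emph{operations} on broken paths, together with their inverses.

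\begin{itemize}
\item[(O1)] Delete a constant move.
\item[(O2)] Let $ABC$ be a geodesic triangle in $\wM$, possibly degenerate. Replace two consecutive moves of one point, along $AB$ and $BC$, by its move along $AC$, provided that the projection of the solid triangle contains none of the other points.
\item[(O3)] Interchange two consecutive moves of different points, provided that their segments are disjoint in $M$.
\end{itemize}

Subdividing a move, or cancelling it against its inverse, can be done with (O1) and (O2).

\begin{lemma}\label{cost}
Let $\lambda\geq 1$. If two broken paths $c,c'$ differ by one operation, involving segments of length at most $\lambda$, then $W(c)W(c')^{-1}$ has area at most $2(\lambda+1)^2$.
\end{lemma}

\begin{proof}
Operation (O1) costs one relation. In (O3), the two subdivided segments span a grid of at most $(\lambda+1)^2$ squares in $F_nM$, and each square gives a relation of length $4$.

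For (O2), let $B=B_0,\ldots,B_m=C$ be the subdivision points of $BC$. Subdivide each segment $AB_j$ as in the definition of $W$. These segments have length at most $\lambda$. Parametrize them by $[0,1]$ at constant speed. By convexity of the distance, the points of $AB_j$ and $AB_{j+1}$ with the same parameter are at distance at most $1$. Go through the subdivision points of both segments in order of increasing parameter, always joining the last point reached on one segment to the last point reached on the other. This divides $AB_jB_{j+1}$ into at most $2(\lambda+1)$ triangles with sides of length at most $3$. They lie inside $ABC$, so each gives a relation of length $3$. Finally, $m\leq\lambda+1$.
\end{proof}

We can now describe the proof of Theorem~\ref{fine}.

\medskip\noindent{\bf Step 1.} We show that a trivial braid of bounded length along the edges of a geodesic triangulation with boundedly many triangles has area $O(\lambda^2)$, where $\lambda$ bounds the lengths of the edges.

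\medskip\noindent{\bf Step 2.} We associate to each $\varphi\in\Mod(M)$ a polygon representing $M$. We show that a filling of $w$ in $\Mod(M,\cP)$ with $N$ triangles yields a filling in $G$ of area $O(N\lambda^2+|w|)$, where $\lambda$ bounds the diameters of the polygons at its vertices.

\medskip\noindent{\bf Step 3.} We construct such a filling with $N=O(|w|^2)$ and $\lambda=O(R(w))$.

\section{Cutting the surface again}\label{cut}

This section carries out Step 1. A \emph{geodesic triangulation} of $M$ is a decomposition into nondegenerate geodesic triangles glued side to side. Vertices or sides of the same triangle may be identified. By a segment in a triangle we mean the projection of a segment contained in one of its lifts.

Suppose that two geodesic triangulations $T$ and $T'$ are combinatorially isomorphic. Lift corresponding triangles to the hyperboloid model, with vertices $v_i$ and $v'_i$. Send the ray through $\sum t_iv_i$ to the ray through $\sum t_iv'_i$, for $t_i\geq0$. These maps do not depend on the lifts and agree on common sides. They define a homeomorphism $\theta:M\to M$, which we call \emph{piecewise projective}. It takes segments in triangles of $T$ to segments in triangles of $T'$.

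Say that a broken path or an operation is \emph{subordinate} to $T$ if each segment or triangle involved lies in a triangle of $T$. Then $\theta$ transforms operations subordinate to $T$ into operations subordinate to $T'$.

\begin{lemma}\label{reduce}
A null-homotopic broken loop subordinate to $T$ can be reduced to the empty loop by finitely many operations subordinate to $T$.
\end{lemma}

\begin{proof}
Call a ball in $M$ \emph{small} if it is embedded and convex, and if every lifted triangle meeting a lift of the ball contains the center of that lift. Every configuration has a neighborhood which is a product of $n$ disjoint small balls. Take a null-homotopy $[0,1]^2\to F_nM$, and a grid on $[0,1]^2$ so fine that each square is mapped into such a product. We include the break points of the loop among the vertices of the grid.

Replace the image of each edge of the grid by the broken path which moves the points in turn, each along the geodesic homotopic to its original path, subdivided so as to be subordinate to $T$. By convexity, this path stays in the products of balls of the adjacent squares. Up to constant moves, the boundary of the grid now reads a subdivision of the given loop.

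It remains to contract the loop around each square. Since the balls are disjoint, we can use (O3) to group together the moves of each point. Each point then describes a closed broken line in its ball, and we cone it off to the center using (O2) and (O1). The triangles so obtained lie in triangles of $T$, because the ball is small.
\end{proof}

\begin{proposition}\label{key}
For every $k$ there is a constant $C(k)$ with the following property. Let $\lambda\geq1$, and let $T$ be a geodesic triangulation with at most $k$ triangles, whose edges have length at most $\lambda$. Let $c$ be a null-homotopic loop, based at a configuration of vertices of $T$, and made of at most $k$ moves along edges of $T$. Then $\Area(W(c))\leq C(k)\lambda^2$.
\end{proposition}

\begin{proof}
There are finitely many pairs $(T,c)$ up to combinatorial isomorphism. Choose one pair in each class, and a reduction of its loop given by Lemma~\ref{reduce}. Piecewise projective homeomorphisms carry these reductions to all the other pairs. So $c$ can be reduced by a number of operations which is bounded in terms of $k$, all of them subordinate to $T$. The diameter of a hyperbolic triangle is the length of its longest side, so all segments involved have length at most $\lambda$. The result follows from Lemma~\ref{cost}.
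\end{proof}

\section{From mapping classes to braids}\label{transfer}

We turn to Step 2. If $M$ is closed of genus $g$, let $\cA$ be a chain of $2g$ simple closed geodesics: consecutive ones meet once, and the others are disjoint. If $M$ has boundary, let $\cA$ be a system of disjoint geodesic arcs, orthogonal to $\partial M$, which cut $M$ into a disc. In both cases, cutting $M$ along $\cA$ gives a convex polygon $L$, all of whose angles are less than $\pi$.

Triangulate $L$ by the diagonals from one corner. Then, $n$ times in succession, choose a point inside a triangle and join it to the three vertices. We obtain a geodesic triangulation $\tau$ of $M$. We may assume that the chosen points are $P_1,\ldots,P_n$, since moving the base points changes displacements only by a bounded amount.

For $\varphi\in\Mod(M)$, let $\cA_\varphi$ be the system of geodesic representatives of $\varphi(\cA)$, the arcs being again orthogonal to $\partial M$. Geodesics are in minimal position, and no three members of $\cA$ meet pairwise. Hence some homeomorphism in the class $\varphi$ takes $\cA$ to $\cA_\varphi$ (see \cite[Section~2.3]{FM}). So cutting along $\cA_\varphi$ gives a new convex polygon $L_\varphi$, with the same pattern of identifications as $L$. We set
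$$
\lambda(\varphi)=\max\,(1,\operatorname{diam}L_\varphi).
$$
This is at most a constant times one plus the total length of $\cA_\varphi$.

Repeating in $L_\varphi$ the construction of $\tau$, we obtain a geodesic triangulation $\tau_\varphi$ isomorphic to $\tau$. Let $h_\varphi$ be the piecewise projective homeomorphism from $\tau$ to $\tau_\varphi$. By the Alexander trick, it represents $\varphi$. We take $\tau_1=\tau$ and $h_1=\mathrm{id}$.

\begin{lemma}\label{overlay}
For every finite set $\Psi\subset\Mod(M)$ containing $1$, and every $k$, there is $k'$ with the following property. Let $\varphi\in\Mod(M)$, and consider at most $k$ segments, each lying in a triangle of some $\tau_{\varphi\psi}$, with $\psi\in\Psi$. Then the triangulations $\tau_{\varphi\psi}$, $\psi\in\Psi$, have a common geodesic subdivision with at most $k'$ triangles, in which each of the segments is a vertex or a path of at most $k'$ edges.
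\end{lemma}

\begin{proof}
The number of transverse intersections of $\cA_{\varphi\psi}$ and $\cA_{\varphi\psi'}$ is a sum of geometric intersection numbers, so it does not depend on $\varphi$. Therefore the union of these systems cuts $M$ into boundedly many convex polygons, with boundedly many sides. Call them \emph{pieces}. For each $\psi$, the polygon $L_{\varphi\psi}$ is tiled by one copy of each piece.

An edge of $\tau_{\varphi\psi}$, or one of the given segments, lies in some $L_{\varphi\psi}$. By convexity it meets each tile in a connected set. So all these edges and segments leave a bounded number of segments in each piece. Mark their endpoints as vertices, and extend them to chords of the piece. We now have boundedly many convex regions and boundedly many vertices. Triangulate each region by joining an interior point to all the vertices on its boundary.
\end{proof}

For $f\in\Mod(M,\cP)$, denote by $\bar f$ its image in $\Mod(M)$. The homeomorphism $h_{\bar f}f^{-1}$ is isotopic to the identity in $M$. Given $f$ and $f'$, take an isotopy from $h_{\bar f}f^{-1}$ to $h_{\bar f'}f'^{-1}$ and evaluate it at $\cP$. This gives a path in $F_nM$ from $h_{\bar f}(\cP)$ to $h_{\bar f'}(\cP)$.

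The identity component of the group of homeomorphisms of $M$ is contractible \cite[Theorem~1.14]{FM}. Hence the homotopy class $\pi(f,f')$ of this path depends only on $f$ and $f'$, and
\begin{equation}\label{cocycle}
\pi(f,f')\,\pi(f',f'')=\pi(f,f'').
\end{equation}
Composing the isotopy with $f$ on the right, we see that $\pi(f,fs)$ is the trace at $\cP$ of an isotopy from $h_{\bar f}$ to $h_{\bar f\bar s}\,s^{-1}$. In particular, it depends only on $\bar f$ and $s$. On the kernel of \eqref{bir}, the map $s\mapsto\pi(1,s)$ is the isomorphism with $G$. So $\pi(f,fs)=s$ whenever $f,s\in G$.

\begin{lemma}\label{edge}
For every $s\in\Mod(M,\cP)$ there is $k(s)$ such that, for all $f\in\Mod(M,\cP)$, the class $\pi(f,fs)$ contains a broken path subordinate to $\tau_{\bar f}$ with at most $k(s)$ moves.
\end{lemma}

\begin{proof}
Put $\varphi=\bar f$. By Lemma~\ref{overlay}, $\tau_\varphi$ and $\tau_{\varphi\bar s}$ have a common subdivision $T$ of bounded size. Record the combinatorial type of $T$, together with the way in which $h_\varphi$ and $h_{\varphi\bar s}$ send the oriented cells of $\tau$ to unions of cells of $T$. Only finitely many records are possible.

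Suppose that $f$ and $f'$ have the same record. Put $\varphi'=\bar f'$, and let $\theta$ be the piecewise projective homeomorphism from $T$ to $T'$. Then $\theta h_\varphi$ and $h_{\varphi'}$ send each oriented cell of $\tau$ to the same place. By the Alexander trick they are isotopic relative to the vertices of $\tau$, which include $\cP$. The same holds for $\theta h_{\varphi\bar s}$ and $h_{\varphi'\bar s}$. It follows that $\theta$ carries $\pi(f,fs)$ to $\pi(f',f's)$.

It now suffices to choose, for one $f$ with each record, a broken path in $\pi(f,fs)$ subordinate to $T$, and to transport it by $\theta$.
\end{proof}

Fix a word metric on $\Mod(M,\cP)$. Let $w$ be a word over $\cX$ representing the trivial braid. A \emph{$D$-filling} of $w$ is a triangulated disc whose vertices are labeled by elements of $\Mod(M,\cP)$, so that adjacent labels $f,f'$ satisfy $|f^{-1}f'|\leq D$, and the labels on the boundary are the successive prefixes of $w$.

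\begin{proposition}\label{push}
For every $D$ there is a constant $C'(D)$ with the following property. If $w$ has a $D$-filling with $N$ triangles, and $\lambda(\bar f)\leq\lambda$ for every label $f$, then the area of $w$ in $G$ is at most $C'(D)(N\lambda^2+|w|)$.
\end{proposition}

\begin{proof}
Orient the edges of the disc, those on the boundary in the direction of $w$. To an edge $e$ from $f$ to $fs$ we assign a broken path $c_e$ given by Lemma~\ref{edge}. On the boundary we have $\bar f=1$ and $s\in\cX$, and we choose a path $c_s$ which depends only on $s$.

Consider a triangle with labels $f,f',f''$. Its three edges give a broken loop $c$ with boundedly many moves, which is null-homotopic by \eqref{cocycle}. Apply Lemma~\ref{overlay} to $\varphi=\bar f$, to $\Psi=\{\bar s;\ |s|\leq D\}$ and to the segments of $c$. We obtain a geodesic triangulation $T$ of bounded size. Its edges have length at most $\lambda$, since it subdivides $\tau_{\bar f}$, and $c$ is based at a configuration of vertices of $T$. The segments of $c$ have length at most $\lambda$, and a bounded number of subdivisions turns $c$ into a loop along the edges of $T$. By Lemma~\ref{cost} and Proposition~\ref{key}, $W(c)$ has area $O(\lambda^2)$.

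Adding over the triangles, we see that the word read on the boundary of the disc has area $O(N\lambda^2)$. This word is obtained from $w$ by replacing each letter $s$ by $W(c_s)$. The finitely many words $W(c_s)s^{-1}$ are trivial in $G$, so the replacement costs $O(|w|)$ relators.
\end{proof}

\section{Combing triangulations}\label{comb}

It remains to carry out Step 3. We regard $S=\operatorname{int}(M)\setminus\cP$ as a punctured surface. Its \emph{flip graph} has as vertices the isotopy classes of ideal triangulations of $S$. Two of them are adjacent if they differ by a flip, that is, by a change of diagonal in a quadrilateral. This graph is connected and locally finite, and $\Mod(M,\cP)$ acts on it with finite stabilizers and finitely many orbits \cite{Ha,Mo}. We denote its distance by $d$.

Fix an ideal triangulation $\gamma$, and order and orient its edges. The \emph{combing sequence} of a triangulation $\delta$ is defined as follows. Put $\delta_0=\delta$. If $\delta_j\neq\gamma$, place the two triangulations in minimal position, and let $g$ be the first edge of $\gamma$ which does not belong to $\delta_j$. Then $\delta_{j+1}$ is obtained by flipping the first edge of $\delta_j$ crossed by $g$.

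Mosher proves that these sequences form an asynchronous automatic structure, which becomes synchronous once the flips are grouped into blocks of bounded length. Since the normal forms of a synchronous structure with uniqueness have linear length \cite{E}, his results contain the following statement.

\begin{theorem}[Mosher \cite{Mo}]\label{mosher}
There is a constant $K$ such that:
\begin{itemize}
\item[(a)] The combing sequence of any $\delta$ is well defined, and reaches $\gamma$ after at most $K\,d(\delta,\gamma)$ flips.
\item[(b)] Let $\delta,\delta'$ be adjacent, with combing sequences $\delta_0,\ldots,\delta_m$ and $\delta'_0,\ldots,\delta'_{m'}$. One can go from $(0,0)$ to $(m,m')$, increasing one index by $1$ at a time, through pairs $(j,j')$ satisfying $d(\delta_j,\delta'_{j'})\leq K$.
\end{itemize}
\end{theorem}

We need to control the triangulations of these sequences as seen in $\wM$. Give $S$ an auxiliary complete hyperbolic metric of finite area, and realize all ideal triangulations by its geodesics. At a cusp coming from $\partial M$, with standard coordinates $(x,y)\in\mathbb R/\mathbb Z\times[y_0,\infty)$, we arrange that $(x,1/y)$ are collar coordinates for $M$. Then every edge extends to a compact arc in $M$. Two consecutive sides of an ideal triangle either meet at a point of $\cP$, or are joined by an arc of $\partial M$ which goes at most once around its component.

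Let $\widetilde S$ be the universal cover of $S$, and fix a lift $\widetilde S\to\wM$ of the inclusion. The \emph{size} of a subset of $\widetilde S$ is the diameter of its image, for the metric of $\wM$. The lifted triangles of $\gamma$ have size at most some constant $C_0$. For a geodesic $e$ of $\widetilde S$, let $X(e)$ be the set of lifted edges of $\gamma$ which $e$ crosses.

\begin{lemma}\label{cross}
Let $\delta_j$ belong to the combing sequence of $\delta$. For every lifted edge $e$ of $\delta_j$ there is a lifted edge $e_0$ of $\delta$ such that $X(e)\subset X(e_0)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. We only have to consider one lift of the edge created by a flip. Take a lift $\tilde g$ of the edge $g$ which determines the flip. It starts at an ideal vertex $v$ of a lifted triangle $vab$ of $\delta_j$, and crosses $ab$. Let $abu$ be the triangle on the other side. The new edge is $vu$.

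If $\tilde g$ ends at $u$, then $vu=\tilde g$ and $X(vu)$ is empty. Otherwise we may assume that $\tilde g$ crosses $au$. Inside the triangle $vau$, the geodesic $\tilde g$ then separates the side $vu$ from the side $va$ and from the vertex $a$. A lifted edge of $\gamma$ which crosses $vu$ is different from $\tilde g$, hence disjoint from it, so it must leave this triangle through $au$. Therefore $X(vu)\subset X(au)$, and the induction hypothesis applies to $au$.
\end{proof}

Choose a finite set $\mathcal R$ of representatives for the orbits of ideal triangulations. For each triangulation $\delta$, choose $f(\delta)\in\Mod(M,\cP)$ such that $f(\delta)^{-1}\delta\in\mathcal R$. By the properties of the action, triangulations at bounded distance receive labels at bounded distance.

\begin{lemma}\label{small}
For every finite set $\mathcal D$ of ideal triangulations there is a constant $C_1$ with the following property. Let $R\geq1$, let $\beta\in G$ have displacement less than $R$, and let $\delta\in\beta\mathcal D$. Then every term $\delta_j$ of the combing sequence of $\delta$ satisfies
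$$
\lambda\bigl(\overline{f(\delta_j)}\bigr)\leq C_1R .
$$
\end{lemma}

\begin{proof}
Represent $\beta$ by a homeomorphism whose lift moves every point of $\wM$ by at most $R$. The lifted edges of the triangulations in $\mathcal D$ have size at most some $C_2$. So every edge of $\delta$ is isotopic in $S$ to an arc whose lifts have size at most $C_2+2R$.

Let $e$ be a lifted edge of $\delta_j$. If $X(e)$ is empty, then $e$ is a lifted edge of $\gamma$, and has size at most $C_0$. If not, every lifted triangle of $\gamma$ through which $e$ passes has a side in $X(e)$. Take $e_0$ as in Lemma~\ref{cross}. The edges in $X(e_0)$ separate the ideal endpoints of $e_0$, so they all meet one arc of size at most $C_2+2R$ with these endpoints. Hence $e$ has size at most $C_2+2R+2C_0$.

Adding the arcs of $\partial\wM$ between consecutive sides, we conclude that the boundary of every lifted triangle of $\delta_j$ has diameter at most $C_3R$ in $\wM$, for some constant $C_3$.

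Put $f=f(\delta_j)$. There is a constant $k$ such that each $\alpha\in\cA$ can be isotoped to cross each triangulation in $\mathcal R$ at most $k$ times. So $f(\alpha)$ can be isotoped to cross $\delta_j$ at most $k$ times. Following a lift of $f(\alpha)$ once, we pass through at most $k+1$ consecutive triangles, and the union of their boundaries has diameter at most $(k+1)C_3R$ in $\wM$.

If $\alpha$ is closed, the last triangle is the image of the first under the deck transformation corresponding to $f(\alpha)$. If $\alpha$ is an arc, the first and last triangles touch the two boundary lines which its lift joins. In both cases the geodesic representative of $f(\alpha)$ in $M$ has length at most $(k+1)C_3R$. This bounds the length of $\cA_{\bar f}$, and therefore $\lambda(\bar f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fine}]
Let $w=s_1\cdots s_\ell$ be a word over $\cX$ representing the trivial braid, and put $\beta_i=s_1\cdots s_i$. For each $s\in\cX$, fix a path from $\gamma$ to $s\gamma$ in the flip graph. Let $\mathcal D$ be the finite set of vertices of these paths. Their translates by the $\beta_i$ form a closed path of length $O(\ell)$ through $\gamma$, and each of its vertices lies in some $\beta_i\mathcal D$.

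Join every vertex of this closed path to $\gamma$ by its combing sequence. By Theorem~\ref{mosher}(a), these sequences have length $O(\ell)$. By part (b), two consecutive ones bound a strip of $O(\ell)$ triangles, in which adjacent vertices are at bounded distance in the flip graph. The strips form a disc with $O(\ell^2)$ triangles. Label each vertex $\delta$ by $f(\delta)$.

A boundary vertex lying in $\beta_i\mathcal D$ has its label at bounded distance from $\beta_i$. So, attaching a collar of $O(\ell)$ triangles whose outer vertices are labeled by the $\beta_i$, we obtain a $D$-filling of $w$, where $D$ does not depend on $w$. The $\beta_i$ have trivial image in $\Mod(M)$, and their displacements are less than $R(w)$. By Lemma~\ref{small}, every label $f$ satisfies $\lambda(\bar f)=O(R(w))$. Proposition~\ref{push} now gives $\Area(w)=O(\ell^2R(w)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
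It is enough to consider $PB_n(M)$. If $\chi(M)<0$, we apply Theorem~\ref{fine}, since $R(w)=O(|w|)$. For the sphere, the disc and the annulus, the Dehn function is at most quadratic, as recalled in the introduction. If $M$ is the torus, translating the first point to the origin gives a homeomorphism $F_nM\cong M\times F_{n-1}(M\setminus\{0\})$. Thus $PB_n(M)\cong\mathbb Z^2\times PB_{n-1}(M')$, where $M'$ is a torus with one boundary component. The second factor is trivial or satisfies the quartic bound, and a word in the product can be sorted into its two factors with a quadratic number of commutations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} J. S. Birman, Mapping class groups and their relationship to braid groups, \emph{Comm. Pure Appl. Math.} 22 (1969), 213--238.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bo} B. H. Bowditch, A short proof that a subquadratic isoperimetric inequality implies a linear one, \emph{Michigan Math. J.} 42 (1995), 103--107.

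\bibitem{Br1} M. R. Bridson, The geometry of the word problem, in \emph{Invitations to geometry and topology}, Oxford Univ. Press, 2002, 29--91.

\bibitem{Br2} M. R. Bridson, On the subgroups of right-angled Artin groups and mapping class groups, \emph{Math. Res. Lett.} 20 (2013), 203--212.

\bibitem{BFP} N. Broaddus, B. Farb and A. Putman, Irreducible Sp-representations and subgroup distortion in the mapping class group, \emph{Comment. Math. Helv.} 86 (2011), 537--556.

\bibitem{E} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{FN} E. Fadell and L. Neuwirth, Configuration spaces, \emph{Math. Scand.} 10 (1962), 111--118.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{GS} S. M. Gersten and H. Short, Some isoperimetric inequalities for kernels of free extensions, \emph{Geom. Dedicata} 92 (2002), 63--72.

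\bibitem{GM} J. Gonz\'alez-Meneses, New presentations of surface braid groups, \emph{J. Knot Theory Ramifications} 10 (2001), 431--451.

\bibitem{GMS} J. Gonz\'alez-Meneses and M. Silvero, Polynomial braid combing, \emph{Math. Comp.} 88 (2019), 2027--2045.

\bibitem{GJ} J. Guaschi and D. Juan-Pineda, A survey of surface braid groups and the lower algebraic $K$-theory of their group rings, arXiv:1302.6536.

\bibitem{Ha} A. Hatcher, On triangulations of surfaces, \emph{Topology Appl.} 40 (1991), 189--194.

\bibitem{HPW} S. Hensel, P. Przytycki and R. C. H. Webb, 1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs, \emph{J. Eur. Math. Soc.} 17 (2015), 755--762.

\bibitem{KLS} A. E. Kent, C. J. Leininger and S. Schleimer, Trees and mapping class groups, \emph{J. Reine Angew. Math.} 637 (2009), 1--21.

\bibitem{Mo} L. Mosher, Mapping class groups are automatic, \emph{Ann. of Math.} 142 (1995), 303--384.

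\end{thebibliography}

\end{document}
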